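# A short proof of the Hamiltonization and integrability of the Chaplygin sphere in $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jovanović proved that the $n$-dimensional Chaplygin sphere, with a special inertia operator and zero $SO(n-1)$-momentum, becomes an integrable geodesic flow after a change of time, and that it has the same invariant tori as a Veselova system. We give a short elementary proof. In homogeneous coordinates the Hamiltonization is a rescaling of two vectors. Integrability in every dimension follows from one Poisson bracket in dimension three. We also treat repeated inertia parameters.

## 1. The theorem

Let $n\ge3$, and let $E_1,\dots,E_n$ be the standard basis of $\mathbb R^n$. Write $u\wedge v=uv^T-vu^T$, and $\langle X,Y\rangle=\sum_{i<j}X_{ij}Y_{ij}$ on $so(n)$. Thus
$$
(u\wedge v)w=(v,w)u-(u,w)v,\qquad \langle u\wedge v,X\rangle=(u,Xv).
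$$
Fix $D>0$ and $A=\operatorname{diag}(a_1,\dots,a_n)$, with $a_i>0$ and $a_ia_j<D$ for $i\ne j$. For a unit vector $\gamma$ put
$$
B=A^{-1},\qquad b=(B\gamma,\gamma),\qquad N=\frac1{D\sqrt b}.
$$
We identify $T^*S^{n-1}$ with $M=\{(\gamma,p):|\gamma|=1,\ (\gamma,p)=0\}$.

**The Chaplygin sphere** is a balanced ball rolling without slipping on a hyperplane. Its equations [FK] are
$$
\dot{\mathbf k}=[\mathbf k,\omega],\qquad \dot\gamma=-\omega\gamma,\qquad \mathbf k=I\omega+D(\omega\gamma)\wedge\gamma. \tag{1}
$$
Here $\omega\in so(n)$ is the angular velocity, $\gamma$ is the vertical unit vector, and $\mathbf k$ is the angular momentum about the contact point. The constant $D$ is the mass times the squared radius. As in [J], the inertia operator is
$$
I(E_i\wedge E_j)=\frac{a_ia_jD}{D-a_ia_j}\,E_i\wedge E_j,
\quad\text{that is,}\quad
I^{-1}(u\wedge v)=Bu\wedge Bv-\frac1D\,u\wedge v. \tag{2}
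$$
Zero $SO(n-1)$-momentum means that $\mathbf k=\gamma\wedge p$ with $(\gamma,p)\in M$.

**The Veselova system** [FK, FJ], with inertia operator $\mathcal I(u\wedge v)=Bu\wedge Bv$, is
$$
\mathcal I\dot\omega=[\mathcal I\omega,\omega]+\Lambda,\qquad \dot\gamma=-\omega\gamma,\qquad \omega\in\gamma\wedge\mathbb R^n,
$$
where the reaction $\Lambda\in so(n)$ satisfies $\Lambda\gamma=0$. Its reduced momentum is $p=-(\mathcal I\omega)\gamma$.

Both problems define flows on $M$, as we check in §3.

**Theorem 1 (Hamiltonization).** *The substitution $d\tau=N\,dt$, $\tilde p=Np$ turns the zero-momentum Chaplygin sphere and the Veselova system into the geodesic flows on $T^*S^{n-1}$ with respective Hamiltonians*
$$
H=\tfrac12\big(D(B\gamma,\gamma)|\tilde p|^2-(A\tilde p,\tilde p)\big),
\qquad
\mathcal H=\tfrac12D^2(A\tilde p,\tilde p).
$$
*The symplectic form is the canonical one in $(\gamma,\tilde p)$.*

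**Theorem 2 (Integrability).** *Let the $a_i$ be distinct, and put*
$$
F_i=\sum_{j\ne i}\frac{(\gamma\wedge\tilde p)_{ij}\,(\gamma\wedge A\tilde p)_{ij}}{a_i-a_j}. \tag{3}
$$

1. *The functions $F_2,\dots,F_n$ Poisson commute and are independent almost everywhere. Both $H$ and $\mathcal H$ are linear combinations of them, so both geodesic flows are completely integrable.*
2. *The two nonholonomic systems have the same invariant toric foliation. Its leaves are the regular components of the level sets of $(F_2,\dots,F_n)$.*
3. *Each of these tori has angle coordinates $\varphi_1,\dots,\varphi_{n-1}$ in which both systems take the form*
$$
\dot\varphi_j=\frac{\nu_j}{D\sqrt{(A^{-1}\gamma,\gamma)}},
$$
*each with its own constant frequencies $\nu_j$.*

*If some of the $a_i$ coincide, the same statements hold with the $F_i$ replaced by the functions $G_i$ of §6.*

## 2. Earlier proofs and what is new

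For $n=3$, integrability is due to Chaplygin [C] and Hamiltonization to Borisov and Mamaev [BM]. The Hamiltonization and integrability of the above Veselova system are due to Fedorov and Jovanović [FJ].

For the $n$-dimensional ball, Theorem 1 and the three conclusions of Theorem 2 for distinct $a_i$ are Theorems 5 and 8 of Jovanović [J]. Formula (3) does not appear there. The previous proofs that I know are the following.

- **Hamiltonization in [J].** The Dirac-bracket flow is computed with two Lagrange multipliers. The substitution is then undone, and the result is compared with the expanded nonholonomic equations.
- **Integrability in [J].** The Veselova Hamiltonian is put in Stäckel form in spheroconical coordinates. Its integrals are transferred to the ball by non-resonance, which comes from a trajectory equivalence with the geodesic flow on an ellipsoid. A direct calculation in these coordinates is mentioned as an alternative.
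- **Later proofs of parts of the result.** Hochgerner [H] recovers the Hamiltonization of the ball from a criterion for systems attached to Cartan decompositions. For the Veselova system, García-Naranjo and Marrero [GM] obtain Hamiltonization from the gyroscopic tensor. Gajić and Jovanović [GJ] reduce its integrability to that of Braden's system.
- **Explicit integrals.** Duval and Valent [DV] integrate the geodesic flow with Hamiltonian $\frac12b|\tilde p|^2$. Their integrals restrict to $a_iF_i$ (see §7), so [DV] can be combined with Theorem 1 to give Theorem 2 for distinct $a_i$. They split each integral into two parts and check three families of brackets. They then pass to the Dirac bracket and to ellipsoidal coordinates.

The contribution of this paper is the proof, which simplifies both halves.

- **Hamiltonization** needs no Dirac bracket, no multipliers and no expansion of the nonholonomic vector field. The unconstrained Hamilton equations on $\mathbb R^{2n}$ differ from the rolling equations by two logarithmic derivatives, and a rescaling removes them. One calculation covers both systems.
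- **Integrability** needs no separating coordinates, no auxiliary integrable system and no non-resonance. The product form (3) reduces every commutation relation to one index-free identity. For $n=3$ that identity expresses the conservation of $\langle\mathbf k,\mathbf k\rangle$. Independence is read off from a single cotangent fibre.

We also prove integrability for repeated $a_i$, which is only sketched in [J].

Beyond calculus on manifolds, the only result we quote is the standard lemma behind Liouville's theorem [A, §49]:

> **(L)** A compact connected $d$-manifold with $d$ commuting, pointwise independent vector fields is a torus. It has angle coordinates in which all these fields are constant.

Two classical ideas are used, and both are justified below. Homogeneous coordinates are an elementary case of symplectic reduction [MW]. Reducing commutativity to three indices is the usual mechanism in Gaudin models [G]. In fact, (3) has the form of a trigonometric $sl_2$ Gaudin Hamiltonian. For the link between the rational Gaudin model and the sphere, see [K].

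## 3. A common form of the equations

We show that both systems have the form
$$
\dot\gamma=-\omega\gamma,\qquad \dot p=-\omega p,\qquad
\omega=N^2(\alpha\,B\gamma\wedge p+\beta\,\gamma\wedge Ap), \tag{4}
$$
with $(\alpha,\beta)=(D,-1)$ for the ball and $(\alpha,\beta)=(0,D^2)$ for the Veselova system. These reduced equations are known [J, FJ]. We derive them to keep the proof self-contained.

*The ball.* By (1),
$$
\langle\mathbf k,\omega\rangle=\langle I\omega,\omega\rangle+D|\omega\gamma|^2>0\qquad(\omega\ne0), \tag{5}
$$
so $\mathbf k$ and $\gamma$ determine $\omega$. The equations $\dot\gamma=-\omega\gamma$, $\dot p=-\omega p$ preserve $M$ and give $\dot{\mathbf k}=[\mathbf k,\omega]$ for $\mathbf k=\gamma\wedge p$. They are therefore the restriction of (1) to zero momentum.

To find $\omega$, put $\xi=p+D\omega\gamma$. Then $\xi\perp\gamma$ and $I\omega=\gamma\wedge\xi$. By (2),
$$
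p=\xi-D\omega\gamma=Db\,B\xi-D(B\xi,\gamma)B\gamma .
$$
Hence $\gamma\wedge Ap=Db\,\gamma\wedge\xi=Db\,I\omega$. Applying $I^{-1}$ gives (4).

*The Veselova system.* Differentiating $p=-(\mathcal I\omega)\gamma$ and using $\Lambda\gamma=0$ gives $\dot p=-\omega p$. If $\omega=\gamma\wedge v$, then $p=b\,Bv-(Bv,\gamma)B\gamma$. Hence $\gamma\wedge Ap=b\,\omega$, which gives (4).

## 4. Proof of Theorem 1

### Homogeneous coordinates

On $\mathbb R^{2n}=\{(x,y)\}$ use the form $\Omega=\sum dx_i\wedge dy_i$, the Hamiltonian fields $X_f=(f_y,-f_x)$, and the bracket $\{f,g\}=(f_x,g_y)-(f_y,g_x)$. Put
$$
s=\sum_i x_iy_i,\qquad Z=\{x\ne0,\ s=0\},
$$
and define a surjective submersion $\pi:Z\to M$ by
$$
\gamma=x/|x|,\qquad \tilde p=|x|\,y .
$$
On $Z$ we have $(\tilde p,d\gamma)=(y,dx)$. So $\pi$ pulls the canonical form $\Omega_M$ back to $\Omega|_Z$.

Call $f$ *invariant* if $f(cx,y/c)=f(x,y)$ for all $c>0$. Then $f|_Z=\bar f\circ\pi$, where $\bar f=f|_M$. Differentiating in $c$ gives $\{f,s\}=0$, so $X_f$ is tangent to $Z$. For every $v$ tangent to $Z$,
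$$
\Omega_M(\pi_*X_f,\pi_*v)=\Omega(X_f,v)=df(v)=d\bar f(\pi_*v).
$$
Thus **$\pi$ maps the flow of $f$ on $Z$ to the flow of $\bar f$ on $M$**. In particular, commuting invariant functions restrict to commuting functions on $M$.

### The rescaling

The invariant function
$$
h=\tfrac12\big(\alpha\,(Bx,x)|y|^2+\beta\,|x|^2(Ay,y)\big)
$$
restricts to $H$ and to $\mathcal H$ for our two choices of $(\alpha,\beta)$. Put $W=\alpha\,Bx\wedge y+\beta\,x\wedge Ay$, and let a prime denote $d/d\tau$. On $Z$, Hamilton's equations for $h$ are
$$
\begin{aligned}
x'&=\alpha(Bx,x)\,y+\beta|x|^2Ay&&=-Wx+\beta(Ax,y)\,x,\\
y'&=-\alpha|y|^2Bx-\beta(Ay,y)\,x&&=-Wy-\alpha(Bx,y)\,y .
\end{aligned}
$$
Take the scalar product of the first equation with $x$, and then with $Bx$. This shows that the two scalar coefficients on the right are logarithmic derivatives:
$$
\beta(Ax,y)=(\log|x|)',\qquad \alpha(Bx,y)=\big(\log\sqrt{(Bx,x)}\big)'.
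$$
Hence the rescaled vectors
$$
\gamma=x/|x|,\qquad p=D\sqrt{(Bx,x)}\;y=\tilde p/N
$$
satisfy $\gamma'=-W\gamma$ and $p'=-Wp$. Since
$$
W=\alpha\,B\gamma\wedge\tilde p+\beta\,\gamma\wedge A\tilde p=\omega/N,
$$
these are exactly the equations (4) in the time $d\tau=N\,dt$.

Finally, $\mathcal H$ is positive definite in $\tilde p$. So is $H=\frac12\langle\mathbf k,\omega\rangle$, by (5). Both flows are therefore geodesic flows of Riemannian metrics. ∎

## 5. Proof of Theorem 2 for distinct parameters

### One bracket

Consider the invariant polynomials
$$
\begin{aligned}
K&=\langle x\wedge y,\,Bx\wedge y\rangle=(Bx,x)|y|^2-s\,(Bx,y),\\
V&=\langle x\wedge y,\,x\wedge Ay\rangle=|x|^2(Ay,y)-s\,(Ax,y).
\end{aligned}
$$
On $M$ we have $2H=DK-V$ and $2\mathcal H=D^2V$.

**Lemma.** *$\{K,V\}=0$ on all of $\mathbb R^{2n}$.*

*Proof.* Put $K_0=(Bx,x)|y|^2$, $V_0=|x|^2(Ay,y)$ and $\Delta=|x|^2|y|^2-(Bx,x)(Ay,y)$. The gradients are
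$$
\nabla K_0=2\big(|y|^2Bx,\ (Bx,x)y\big),\qquad \nabla V_0=2\big((Ay,y)x,\ |x|^2Ay\big).
$$
Since $AB=1$,
$$
\{K_0,V_0\}=4s\Delta,\qquad \{K_0,(Ax,y)\}=\{(Bx,y),V_0\}=2\Delta,\qquad \{(Bx,y),(Ax,y)\}=0 .
$$
The function $s$ commutes with all invariant functions. Therefore $\{K,V\}=4s\Delta-2s\Delta-2s\Delta=0$. ∎

### The Hamiltonians are combinations of the $F_i$

Extend (3) to invariant polynomials on $\mathbb R^{2n}$ by
$$
F_i=\sum_{j\ne i}T_{ij},\qquad
T_{ij}=\frac{(x_iy_j-x_jy_i)(a_jx_iy_j-a_ix_jy_i)}{a_i-a_j}=-T_{ji}.
$$
For any constants $c_i$ we have $\sum_ic_iF_i=\sum_{i<j}(c_i-c_j)T_{ij}$. Taking $c_i=1$, $a_i$ and $a_i^{-1}$ gives
$$
\sum_iF_i=0,\qquad \sum_ia_iF_i=V,\qquad \sum_ia_i^{-1}F_i=-K. \tag{6}
$$
So $H$ and $\mathcal H$ are linear combinations of $F_2,\dots,F_n$ on $M$.

### Commutativity

For $n=3$, the three equations (6) have an invertible matrix: multiplying its $i$th column by $a_i$ gives a Vandermonde matrix, up to the order of the rows. Hence $F_1,F_2,F_3$ are linear combinations of $K$ and $V$. By the Lemma they commute on all of $\mathbb R^6$.

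For general $n$, the function $T_{ij}$ involves only the variables with indices $i$ and $j$. So terms with disjoint index pairs commute, and also $\{T_{ij},T_{ji}\}=0$. For $i\ne j$ this gives
$$
\{F_i,F_j\}=\sum_{l\ne i,j}\{T_{ij}+T_{il},\ T_{ji}+T_{jl}\}.
$$
Each summand is the bracket $\{F_1,F_2\}$ of the case $n=3$ with parameters $a_i,a_j,a_l$, so it vanishes. By §4, the $F_i$ also commute on $M$.

### Independence

On the fibre $\gamma=E_1$, with coordinates $\tilde p_2,\dots,\tilde p_n$, formula (3) reads
$$
F_i=\frac{a_i}{a_i-a_1}\,\tilde p_i^{\,2}\qquad(i\ge2).
$$
So $dF_2\wedge\dots\wedge dF_n$ is not identically zero. It is real analytic on the connected manifold $M$, hence nonzero on an open dense set of full measure. This proves part 1.

### The tori

The map $F=(F_2,\dots,F_n)$ is proper on $M$, because $V=(A\tilde p,\tilde p)$ is a linear combination of its components. By part 1 and Sard's theorem, its regular levels fill an open set of full measure.

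Let $\mathbf T$ be a connected component of a level set on which $dF$ has rank $n-1$. The Hamiltonian fields of $F_2,\dots,F_n$ are tangent to $\mathbf T$, commute, and are pointwise independent there. By (L), $\mathbf T$ is a torus with angle coordinates in which these fields are constant.

The fields $X_H$ and $X_{\mathcal H}$ are linear combinations of them with constant coefficients. So they too are tangent to $\mathbf T$ and constant in these coordinates. By Theorem 1, the two nonholonomic vector fields are $NX_H$ and $NX_{\mathcal H}$, in the same variables $(\gamma,\tilde p)$. This proves parts 2 and 3. ∎

Theorems 5 and 8 of [J] are now proved in full. The remaining two sections are supplements.

## 6. Repeated parameters

Sections 3 and 4 did not require distinct $a_i$, and the argument for the tori used only part 1. So it suffices to find $n-1$ commuting invariant polynomials that are independent at one point of $M$ and whose span contains $K$ and $V$.

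Group the indices into *blocks* on which $a_i$ is constant. Let $i^*$ be the smallest index in the block of $i$, and call $i$ *leading* if $i=i^*$. Write $L_{ij}=x_iy_j-x_jy_i$, and define
$$
G_i=\sum_{l:\,a_l=a_i}\ \sum_{m:\,a_m\ne a_i}T_{lm}\quad(i\text{ leading}),
\qquad
G_i=\sum_{l<i,\ a_l=a_i}L_{il}^2\quad(\text{otherwise}).
$$

*Span.* When $a_i=a_l$ we have $(x\wedge Ay)_{il}=a_iL_{il}$. So (6) becomes
$$
\sum_{i=i^*}G_i=0,\qquad V=\sum_ia_iG_i,\qquad K=\sum_{i\ne i^*}\frac{G_i}{a_i}-\sum_{i=i^*}\frac{G_i}{a_i}.
$$
The index $1$ is leading, so $K$ and $V$ lie in the span of $G_2,\dots,G_n$.

*Commutativity.* There are three cases.

- Perturb the parameters so that they are distinct, and sum the $F_l$ over an original block. The terms internal to the block cancel, and the sum tends coefficientwise to the leading $G_i$ of that block. Hence the leading $G_i$ commute with each other.
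- A leading $G_i$ is a polynomial in $|x_C|^2$, $|y_C|^2$ and $(x_C,y_C)$, where $x_C,y_C$ are the components of $x,y$ in a block $C$. So it commutes with each rotation generator $L_{lm}$ with $a_l=a_m$. Hence it commutes with every non-leading $G_j$.
- A non-leading $G_i$ is unchanged by the rotations generated by $L_{lm}$ with $l,m<i$ and $a_l=a_m$. Hence it commutes with every non-leading $G_j$ with $j<i$.

*Independence.* Take a unit vector $x$ near $E_1$ whose nonzero coordinates are exactly the leading ones. Use $y_2,\dots,y_n$ as coordinates on the fibre $x^\perp$. For non-leading $i$ we then have $G_i=x_{i^*}^2y_i^2$. At $y_2=\dots=y_n=1$, the determinant of $(\partial G_i/\partial y_j)_{i,j\ge2}$ is therefore a nonzero multiple of its principal minor on the leading indices. (An empty minor equals $1$.)

At $x=E_1$, for leading $i\ge2$,
$$
G_i=\frac{a_i}{a_i-a_1}\sum_{l:\,a_l=a_i}y_l^2 .
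$$
There the minor is the determinant of a diagonal matrix with nonzero diagonal entries. By continuity it is nonzero for $x$ near $E_1$. This completes the proof of Theorem 2. ∎

## 7. The integrals and their earlier forms

Nothing in this section is used in the proofs. We assume that the $a_i$ are distinct.

**Mechanical meaning.** For the ball, §3 gives $\gamma\wedge Ap=Db\,I\omega$. Hence
$$
F_i=\frac1D\sum_{j\ne i}\frac{\mathbf k_{ij}\,(I\omega)_{ij}}{a_i-a_j}.
$$
The integrals pair the angular momentum about the contact point with the angular momentum about the centre.

**The integrals of [DV].** From $(x\wedge Ay)_{ij}=a_iL_{ij}-(a_i-a_j)x_iy_j$ we get
$$
x_i^2(Ay,y)+\sum_{j\ne i}\frac{(x\wedge Ay)_{ij}^2}{a_i-a_j}=a_i\,(F_i+s\,x_iy_i).
$$
The left side is the Duval–Valent integral, which thus equals $a_iF_i$ on $M$.

**The tori of [J].** Put $R=(z-A)^{-1}$. Taking $c_i=(z-a_i)^{-1}$ in §5 gives, on $M$,
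$$
\sum_i\frac{F_i}{z-a_i}=(R\gamma,\gamma)(RA\tilde p,\tilde p)-z\,(R\gamma,\tilde p)^2 .
$$
The spheroconical coordinates $\lambda_j$ are the roots $z$ of $(R\gamma,\gamma)=0$. Their conjugate momenta are $\mu_j=\frac12(R\gamma,\tilde p)|_{z=\lambda_j}$. Therefore
$$
\sum_i\frac{F_i}{\lambda_j-a_i}=-4\lambda_j\mu_j^2 .
$$
These are the Stäckel separation relations for $\mathcal H$. So the $F_i$ span the same space as the Stäckel integrals used in [J], and the tori of Theorem 2 are the tori found there.

## References

[A] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed., Springer, 1989.

[BM] A. V. Borisov, I. S. Mamaev, Chaplygin's ball rolling problem is Hamiltonian, *Math. Notes* 70 (2001), 720–723.

[C] S. A. Chaplygin, On a ball's rolling on a horizontal plane (1903); English translation in *Regul. Chaotic Dyn.* 7 (2002), 131–148.

[DV] C. Duval, G. Valent, A new integrable system on the sphere and conformally equivariant quantization, arXiv:1007.2755.

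[FJ] Yu. N. Fedorov, B. Jovanović, Nonholonomic LR systems as generalized Chaplygin systems with an invariant measure and flows on homogeneous spaces, *J. Nonlinear Sci.* 14 (2004), 341–381.

[FK] Yu. N. Fedorov, V. V. Kozlov, Various aspects of $n$-dimensional rigid body dynamics, *Amer. Math. Soc. Transl. Ser. 2* 168 (1995), 141–171.

[G] M. Gaudin, Diagonalisation d'une classe d'hamiltoniens de spin, *J. Physique* 37 (1976), 1087–1098.

[GJ] B. Gajić, B. Jovanović, Nonholonomic connections, time reparametrizations, and integrability of the rolling ball over a sphere, arXiv:1805.10610.

[GM] L. C. García-Naranjo, J. C. Marrero, The geometry of nonholonomic Chaplygin systems revisited, arXiv:1812.01422.

[H] S. Hochgerner, Chaplygin systems associated to Cartan decompositions of semi-simple Lie groups, arXiv:0907.0636.

[J] B. Jovanović, Hamiltonization and integrability of the Chaplygin sphere in $\mathbb R^n$, *J. Nonlinear Sci.* 20 (2010), 569–593; arXiv:0902.4397. Theorem numbers refer to the arXiv version.

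[K] V. B. Kuznetsov, Quadrics on real Riemannian spaces of constant curvature: separation of variables and connection with Gaudin magnet, *J. Math. Phys.* 33 (1992), 3240–3254.

[MW] J. Marsden, A. Weinstein, Reduction of symplectic manifolds with symmetry, *Rep. Math. Phys.* 5 (1974), 121–130.
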